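\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title{Multi-dimensional BSDEs of interactively quadratic generators:\\ a short proof by continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
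We give a short proof of the theorem of Fan, Hu and Tang on local existence and uniqueness of bounded solutions to multi-dimensional non-Markovian backward stochastic differential equations (BSDEs) with interactively quadratic generators. The drift of the equation is taken as the unknown, and the generator $g$ is joined to zero by the segment $sg$, $0\le s\le 1$. One a priori bound and one stability estimate carry the solution from $s=0$ to $s=1$. No existence theorem for nonlinear BSDEs is used, even in dimension one, and a weaker growth condition than the original one suffices. We also deduce global results for bounded terminal values, and show by an example that uniqueness must in general be restricted to a bounded set.

\medskip
\noindent\emph{Keywords:} Multi-dimensional BSDE; Interactively quadratic generator; Continuation method; BMO martingale; Bounded solution.

\noindent\emph{MSC:} 60H10.
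\end{abstract}

\section{Introduction}

Fix $T\in(0,\infty)$ and a $d$-dimensional Brownian motion $B$ with augmented natural filtration $(\F_t)$. We study the BSDE
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\dd s-\int_t^T Z_s\dd B_s,\qquad t\in[0,T].
\end{equation}
The unknown $(Y,Z)$ is adapted with values in $\R^n\times\R^{n\times d}$, the terminal value $\xi$ is bounded and $\F_T$-measurable, and the generator $g$ is a progressively measurable random field of quadratic growth in $z$.

Linear BSDEs go back to Bismut \cite{Bi}, and Lipschitz ones to Pardoux and Peng \cite{PP}. The quadratic case with $n=1$ was solved by Kobylanski \cite{Ko} through monotone approximation, and later by other methods in Tevzadze \cite{Te} and Briand and Elie \cite{BE}. For $n\ge2$ there may be no solution, as Frei and dos Reis \cite{FR} showed, so that either smallness \cite{Te} or some structure is needed. Xing and \v Zitkovi\'c \cite{XZ} treat a large class of Markovian systems.

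In the non-Markovian setting, Hu and Tang \cite{HT} and Fan, Hu and Tang \cite{FHT23} solved diagonally quadratic systems, and Luo \cite{Lu} solved a class of triangular ones. Fan, Hu and Tang \cite{FHT} then introduced interactively quadratic generators, for which $g^i$ may be quadratic in every row of $z$. Their main theorem, on which their other solvability results rest, is the local result \cite[Theorem 2.3]{FHT}. Its proof first develops three existence theorems for scalar BSDEs with unbounded coefficients, by approximation, comparison and monotone stability. It then solves the system row by row with frozen arguments, finds an invariant ball for the resulting map, and proves that this map is a contraction. The recent mean-field extension by Jiang, Li and Shen \cite{JLS} also reduces the system to scalar quadratic equations. Harter and Richou \cite{HR} and Jackson and \v Zitkovi\'c \cite{JZ} take another route, through Lipschitz approximation and Malliavin calculus. In \cite{JZ} this requires Malliavin regularity of $g$.

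Our proof needs no scalar existence theory. We take as unknown the process $f=g(\cdot,Y,Z)$, from which $(Y,Z)$ is recovered by martingale representation. Then \eqref{bsde} reads $f=\Phi(f)$ with an explicit map $\Phi$. This map need not be a contraction, however short the time interval. But on a short interval the maps ${\rm id}-s\Phi$, $0\le s\le1$, have uniformly Lipschitz inverses on a large ball, and their zeros stay away from its boundary. This is enough to continue the trivial zero at $s=0$ up to $s=1$. Beyond standard stochastic calculus, we use only Banach's fixed point theorem and two classical facts on BMO martingales.

The ingredients have precedents. Lemma \ref{lem:cont} is a variant of the continuation principle of Granas \cite{Gr}, with the contraction hypothesis replaced by a stability estimate. Continuation was used for monotone forward-backward equations by Hu and Peng \cite{HP}, and the splitting of the terminal value in \cite{Te} is a related device. Cheridito and Nam \cite{CN17} also recast a BSDE as a fixed point problem for a single unknown, which in their case is a random variable. Our row-by-row stability estimate is the linear estimate of \cite[Section 2]{JZ}, and our a priori bounds adapt those of \cite{HT,FHT}. The contribution of this paper is to show that these two estimates alone give existence.

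Section \ref{sec:main} contains the notation, the statements and an example. The local theorem is proved in Section \ref{sec:local}, with the help of the elementary scalar inequalities of the Appendix. Section \ref{sec:global} derives the global results and plays no part in that proof.

\section{Notations and statement of main results}\label{sec:main}

\subsection{Notations}

Upper indices denote rows, $|\cdot|$ is the Euclidean norm, $\sgn(0)=0$ and $0^0=1$. Processes are progressively measurable, and inequalities between them hold ${\rm d}\mathbb P\times{\rm d}t$-a.e. Let $I=[t_0,t_1]\subset[0,T]$ have length $|I|$, let $\tau$ range over the stopping times with values in $I$, and write $\E_\tau=\E[\,\cdot\,|\F_\tau]$. For processes on $I$ and $r>0$, put
\begin{gather*}
\|Y\|_{\cS}=\Big\|\sup_{t\in I}|Y_t|\Big\|_\infty,\qquad
\|f\|_{\cM}=\sup_\tau\Big\|\E_\tau\int_\tau^{t_1}|f_t|\dd t\Big\|_\infty,\qquad
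\|Z\|_{\BMO}=\big\||Z|^2\big\|_{\cM}^{1/2},\\
\|a\|_{\cL}=\Big\|\int_I|a_t|\dd t\Big\|_\infty,\qquad
\|a\|_{\cE(r)}=\frac1r\ln\sup_\tau\Big\|\E_\tau\exp\Big(r\int_\tau^{t_1}|a_t|\dd t\Big)\Big\|_\infty .
\end{gather*}
The symbols $\cS,\cM,\BMO,\cL,\cE(r)$ also denote the classes on which these quantities are finite, the elements of $\cS$ being continuous. The space $\cM$ is a Banach space, since its absolutely convergent series converge by monotone convergence. We set
\[
\|(Y,Z)\|=\|Y\|_{\cS}+\|Z\|_{\BMO},\qquad \cB_K(I)=\{(Y,Z)\in\cS\times\BMO:\ \|(Y,Z)\|\le K\}.
\]
Jensen's inequality gives $\|a\|_{\cM}\le\|a\|_{\cE(r)}\le\|a\|_{\cL}$, and H\"older's inequality gives
\begin{equation}\label{holder}
\|ab\|_{\cM}\le\|a\|_{\BMO}\|b\|_{\BMO},\qquad
\big\||b|^r\big\|_{\cM}\le |I|^{1-r/2}\|b\|_{\BMO}^r\quad(0\le r\le2).
\end{equation}

We quote two facts from \cite[Theorems 2.2 and 2.3]{Ka}. The first is the John--Nirenberg inequality: if $\|\rho\|_{\cM}<1$, then $\E_\tau\exp(\int_\tau^{t_1}|\rho_t|\dd t)\le(1-\|\rho\|_{\cM})^{-1}$. The second is that the stochastic exponential of $\int\mu\dd B$ is a uniformly integrable martingale for every $\R^{1\times d}$-valued $\mu\in\BMO$. For $\gamma>0$, $p>1$ and $q=p/(p-1)$, the first fact and H\"older's inequality yield
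\begin{equation}\label{JN}
\|a+\rho\|_{\cE(\gamma)}\le\|a\|_{\cE(p\gamma)}+1/\gamma\qquad\text{whenever}\quad 2q\gamma\|\rho\|_{\cM}\le1 .
\end{equation}

Let $\xi$ be bounded and $\F_{t_1}$-measurable, and let $f\in\cM$. Put $Y_t=\E_t[\xi+\int_t^{t_1}f_s\dd s]$. Martingale representation provides a unique $Z$ such that
\[
Y_t=\xi+\int_t^{t_1}f_s\dd s-\int_t^{t_1}Z_s\dd B_s,\qquad t\in I .
\]
We say that $(Y,Z)$ is \emph{generated by} $(\xi,f)$, and call $f$ the \emph{driver} of $Y$. Clearly $\|Y\|_{\cS}\le\|\xi\|_\infty+\|f\|_{\cM}$. It\^o's formula and localization give
\begin{equation}\label{energy}
|Y_\tau|^2+\E_\tau\int_\tau^{t_1}|Z_t|^2\dd t=\E_\tau\Big[|\xi|^2+2\int_\tau^{t_1}Y_t^\top f_t\dd t\Big],
\end{equation}
and therefore
\begin{equation}\label{linear}
\|Z\|_{\BMO}^2\le\|\xi\|_\infty^2+2\|Y\|_{\cS}\|f\|_{\cM},\qquad
\|(Y,Z)\|\le3\big(\|\xi\|_\infty+\|f\|_{\cM}\big).
\end{equation}
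A \emph{solution on $I$} is a pair in $\cS\times\BMO$ that satisfies \eqref{bsde} for $t\in I$, with $t_1$ in place of $T$.

\subsection{Local bounded solution}

We are given constants $\gamma>0$, $\lambda,\bar\lambda,c,\bar c,\theta\ge0$, $\delta\in[0,1)$ and $p\ge1$, a nondecreasing continuous function $\phi:[0,\infty)\to[0,\infty)$, and nonnegative processes
\[
\alpha\in\cE(p\gamma),\qquad\tilde\alpha\in\cL,\qquad\bar\alpha\in\cM,\qquad v\in\BMO
\]
on $[0,T]$. We assume throughout that \emph{either $p>1$, or $p=1$ and $\lambda=\theta=0$}. By the \emph{parameters} we mean $n,p,\gamma,\lambda,\bar\lambda,c,\bar c,\delta,\phi$ and the norms of these four processes on $[0,T]$, which dominate their norms on any subinterval. The constant $\theta$ is not among the parameters. Define three nonnegative functions of $(\omega,t,y,z)$:
\begin{align*}
G^i_1&=\alpha_t+\phi(|y|)+\sum_{j\ne i}\big(\lambda|z^j|^{1+\delta}+\theta|z^j|^2\big)+\frac\gamma2|z^i|^2,\\
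G^i_2&=\tilde\alpha_t+\phi(|y|)+\Big(v_t+\phi(|y|)+c\sum_{j<i}|z^j|+\frac\gamma2|z^i|\Big)|z^i|,\\
G^i_3&=\bar\alpha_t+\phi(|y|)+\bar\lambda\big(|z|+n|z|^{1+\delta}\big)+\theta|z|^2+\bar c\sum_{j<i}|z^j|^2 .
\end{align*}
All conditions on $g$ are required for almost every $(\omega,t)$ and all values of the other variables.

\begin{itemize}
\item[(H1)] For each $i$ there are $k,l\in\{1,2,3\}$, depending only on $i$, such that $-G^i_l\le g^i\le G^i_k$.
\item[(H2)] For each $i$, with the abbreviation $b_r=v_t^r+|z|^r+|\bar z|^r$,
\[
|g^i(t,y,z)-g^i(t,\bar y,\bar z)|\le\phi(|y|\vee|\bar y|)\Big\{b_{1+\delta}|y-\bar y|+b_1\sum_{j\le i}|z^j-\bar z^j|+(b_\delta+\theta b_1)\sum_{j>i}|z^j-\bar z^j|\Big\}.
\]
\end{itemize}

\begin{rmk}\label{rmk:B}
Assumption (B1) of \cite{FHT} asks that, for a constant $\bar\gamma>0$, each $g^i$ satisfy one of the following.
\begin{itemize}
\item[(i)] For one choice of the sign,
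\[
\frac{\bar\gamma}2|z^i|^2-\bar\alpha_t-\phi(|y|)-\sum_{j>i}\big(\bar\lambda|z^j|^{1+\delta}+\theta|z^j|^2\big)-\bar c\sum_{j<i}|z^j|^2\le\pm g^i\le G^i_1 .
\]
\item[(ii)] $|g^i|\le G^i_2$, with each product $|z^j||z^i|$, $j<i$, replaced by the smaller quantity $|z^i(z^j)^\top|$.
\item[(iii)] $|g^i|\le\bar\alpha_t+\phi(|y|)+\bar\lambda|z|+\theta\sum_{j\ne i}|z^j|^2$.
\end{itemize}
These imply (H1) with $\{k,l\}=\{1,3\}$, $\{2\}$ and $\{3\}$, respectively. Assumption (H2) is (B2) of \cite{FHT}. There the summand for $j\le i$ is printed as $|z^i-\bar z^i|$, while the proof uses $|z^j-\bar z^j|$. The printed form implies ours with $n\phi$ in place of $\phi$, so both readings are covered.
\end{rmk}

\begin{thm}\label{thm:local}
Assume {\rm(H1)} and {\rm(H2)}, and let $m\ge0$. There is a constant $K_0$, depending only on $m$ and the parameters, with the following property. For every $K>K_0$ there are $\eps_0,\theta_0>0$, depending only on $K$, $m$ and the parameters, such that if $\theta\le\theta_0$, $|I|\le\eps_0$, and $\xi$ is $\F_{t_1}$-measurable with $\|\xi\|_\infty\le m$, then BSDE \eqref{bsde} has exactly one solution on $I$ in $\cB_K(I)$. This solution lies in $\cB_{K_0}(I)$.
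\end{thm}

\begin{rmk}
The choice $m=\|\xi\|_\infty$, $K=K_0+1$ and $t_1=T$ gives \cite[Theorem 2.3]{FHT} in full, including its case $p=1$. The strictly quadratic term $\frac{\bar\gamma}2|z^i|^2$ assumed there is not needed. Moreover, (H1) allows $k=l=1$. Hence Theorem \ref{thm:local} also contains the diagonally quadratic local result \cite[Theorem 2.1]{FHT23}, which \cite[Theorem 2.3]{FHT} does not contain (see \cite[Remarks 2.2 and 2.4]{FHT}).
\end{rmk}

\subsection{Global bounded solution}

Let $\beta\ge0$ and $\bar\gamma>0$. We consider three further assumptions. In the last two, some of the unknowns $(Y^i,Z^i)$ may first be replaced by their negatives, which preserves (H1) and (H2).

\begin{itemize}
\item[(G1)] There are finitely many vectors $w_k$, whose nonnegative combinations fill $\R^n$, such that $w_k^\top g\le\tilde\alpha_t+\gamma|w_k^\top z|^2$ for all $k$.
\item[(G2)] Each $g^i$ satisfies one of the following:
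\begin{itemize}
\item[(i)] $g^i\ge\frac{\bar\gamma}2|z^i|^2-\bar\alpha_t-\beta|y|-n\bar\lambda|z|^{1+\delta}-\theta|z|^2-\bar c\sum_{j<i}|z^j|^2$, and\\
$g^i\le\alpha_t+\beta|y|+n\lambda|z|+\theta|z|^2+\frac\gamma2|z^i|^2$ when $y^i>0$;
\item[(ii)] $\sgn(y^i)g^i\le\tilde\alpha_t+\beta|y^i|+\big(v_t+c\sum_{j<i}|z^j|+\frac\gamma2|z^i|\big)|z^i|$;
\item[(iii)] $\sgn(y^i)g^i\le\bar\alpha_t+\beta|y^i|+\bar\lambda|z|+\theta|z|^2$.
\end{itemize}
\item[(G3)] There is a partition of $\{1,\dots,n\}$ into possibly empty sets $J_1,J_2,J_3$ such that, with $A=\tilde\alpha_t+\beta|y|$:
\begin{itemize}
\item[(i)] for $i\in J_1$, $g^i\ge\frac{\bar\gamma}2|z^i|^2-A-\lambda\sum_{j\in J_1}|z^j|^{1+\delta}$, and\\
$g^i\le A+\lambda\sum_{j\in J_1}|z^j|^{1+\delta}+\frac\gamma2|z^i|^2$ when $y^i>0$;
\item[(ii)] for $i\in J_2$, $\sgn(y^i)g^i\le A+\big(v_t+\phi(|y|)+c\sum_{j<i}|z^j|+\frac\gamma2|z^i|\big)|z^i|$;
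\item[(iii)] for $i\in J_3$, $\sgn(y^i)g^i\le A+\lambda\sum_{j\in J_3}|z^j|$.
\end{itemize}
\end{itemize}

\begin{thm}\label{thm:global}
Let $\xi$ be bounded, and assume {\rm(H1)}, {\rm(H2)} and one of {\rm(G1)--(G3)}. There are $L,\theta_0>0$, depending only on $\|\xi\|_\infty$, $T$, the parameters, and $(w_k)$ or $(\beta,\bar\gamma)$, such that for $\theta\le\theta_0$ BSDE \eqref{bsde} has exactly one solution in $\cB_L([0,T])$. It is the only solution in $\cS\times\BMO$ under {\rm(G1)} or {\rm(G3)}, and also under {\rm(G2)} if $\theta=0$.
\end{thm}

\begin{rmk}
Assumption (G1) is (AB) of \cite{FHT}. Assumptions (C1a) and (C1b) there imply (G2) and (G3), respectively, and both imply (H1) after enlarging the parameters. So Theorem \ref{thm:global} corresponds to \cite[Theorems 2.6, 2.10 and 2.14]{FHT}, with two differences from the printed statements.
\begin{itemize}
\item[(i)] Our $\theta_0$ depends on $(w_k)$ under (G1) and on $\phi$ under (G2). These dependences are not listed in Theorems 2.6 and 2.10, although they enter the proofs given there through the local theorem.
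\item[(ii)] Theorem 2.10 asserts uniqueness in all of $\cS\times\BMO$ for small $\theta>0$, and Example \ref{ex} shows that this fails. According to \cite[Section 1]{JLS}, Fan, Hu and Tang have since addressed a gap in the proof of that theorem under revised assumptions. We have not seen their correction and claim no priority over it.
\end{itemize}
The results of \cite{FHT} for unbounded terminal values are not discussed here.
\end{rmk}

\subsection{An illustrating example}

The following construction runs a bounded martingale along a closed curve, as in \cite[Example 2.3]{JZ}.

\begin{ex}\label{ex}
Let $n=2$, $d=1$, $\xi=0$ and $0<\theta\le1$. Put
\[
\psi(x)=(x-1)^4+32x-92,\qquad h(x)=\tfrac38(x^2+4x+7)^{-2}\in(0,1).
\]
Then $\psi(\pm\sqrt7)=0$ and $\psi'(-x)=4(1-x)(x^2+4x+7)$, so that $\psi''(x)=2h(x)\psi'(-x)^2$. Write $W_t=\sqrt7\,\E_t[\sgn B_T]=\int_0^tH_s\dd B_s$, where $H\in\BMO$, and let
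\[
g^1=-\theta h(W_t)|z^2|^2,\qquad g^2=-\theta h(-W_t)|z^1|^2 .
\]
This generator satisfies (H1), (H2) and (G2), as well as (B1)(iii) and (C1a)(iii) of \cite{FHT}, with $\phi\equiv1$ and parameters independent of $\theta$. One solution is $(0,0)$. By It\^o's formula, another is
\[
Y=\theta^{-1}\big(\psi(W),\psi(-W)\big)^\top,\qquad Z=\theta^{-1}\big(\psi'(W),-\psi'(-W)\big)^\top H,
\]
for which $Y^1_0=-91/\theta$. Since $T$ and $\theta$ may be arbitrarily small, the restriction to a bounded set cannot be removed from Theorem \ref{thm:local}, nor from Theorem \ref{thm:global} under (G2).
\end{ex}

\section{Local bounded solution: proof of Theorem \ref{thm:local}}\label{sec:local}

Existence will come from the following lemma.

\begin{lem}\label{lem:cont}
Let $D$ be a closed subset of a Banach space $X$, with $0\in D$. Let $\Phi:D\to X$ be bounded and Lipschitz, and put $F_s={\rm id}-s\Phi$. Suppose that there is a constant $\Lambda$ such that, for every $s\in[0,1]$,
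\begin{itemize}
\item[\rm(a)] every zero of $F_s$ lies in the interior $D^\circ$;
\item[\rm(b)] $\|x-\bar x\|\le\Lambda\|F_s(x)-F_s(\bar x)\|$ for all $x,\bar x\in D$.
\end{itemize}
Then $\Phi$ has exactly one fixed point in $D$.
\end{lem}

\begin{proof}
Uniqueness follows from (b). Let $U_s=F_s(D^\circ)$ and $\Psi_s=\Phi\circ F_s^{-1}:U_s\to X$, so that
\[
U_r=\{w-(r-s)\Psi_s(w):\ w\in U_s\},\qquad r,s\in[0,1].
\]
By (b) there is $\ell>0$ such that $(r-s)\Psi_s$ is $\frac12$-Lipschitz whenever $|r-s|\le\ell$. For such $r$ and $s$, with $\bar B$ denoting closed balls,
\begin{equation}\label{balls}
\bar B(w_0,R)\subset U_s\quad\Longrightarrow\quad\bar B\big(w_0-(r-s)\Psi_s(w_0),R/2\big)\subset U_r .
\end{equation}
Indeed, for $h$ in the second ball, $w\mapsto h+(r-s)\Psi_s(w)$ is a contraction of the first ball into itself, and its fixed point shows that $h\in U_r$. By \eqref{balls}, $U_r$ is open if $U_s$ is. As $U_0=D^\circ$, every $U_s$ is open.

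Let $\Sigma=\{s\in[0,1]:0\in U_s\}$, which contains $0$ by (a). Taking $w_0=0$ in \eqref{balls} shows that $\Sigma$ is open in $[0,1]$. For $r,s\in\Sigma$, the zeros $x_r,x_s$ of $F_r,F_s$ satisfy
\[
\|x_r-x_s\|\le\Lambda\|F_s(x_r)\|\le\Lambda|r-s|\sup_D\|\Phi\| .
\]
So if $s_k\in\Sigma$ tends to $s$, then $x_{s_k}$ converges in $D$ to a zero of $F_s$, and $s\in\Sigma$ by (a). Thus $\Sigma$ is also closed, and $1\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $X$ be the space $\cM$ of $\R^n$-valued processes on $I$. For $f\in X$, let $(Y^f,Z^f)$ be generated by $(\xi,f)$. By \eqref{linear}, this pair is a continuous affine function of $f$. Given $K>3m$, define
\[
D=\{f\in X:\ \|(Y^f,Z^f)\|\le K\},\qquad\Phi(f)=g(\cdot,Y^f,Z^f).
\]
The set $D$ is closed and contains $0$, and $f\in D^\circ$ whenever $\|(Y^f,Z^f)\|<K$. By (H1), $g(\cdot,Y,Z)\in X$ for every $(Y,Z)\in\cS\times\BMO$. Hence the solutions in $\cB_K(I)$ correspond exactly to the fixed points of $\Phi$ in $D$.

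We check the hypotheses of Lemma \ref{lem:cont} when
\[
\kappa:=|I|^{(1-\delta)/2}+\theta\le1
\]
is small. Constants $C$ depend only on $m$ and the parameters. Constants $C_K$ may also depend on $K$.

\medskip
\emph{Step 1. A priori bound.} Let $f\in D$ and $(Y,Z)=(Y^f,Z^f)$. We collect the small terms in
\[
\rho=\phi(K)+\phi(K)^2+n(\lambda+\bar\lambda)\big(|Z|+|Z|^{1+\delta}\big)+\theta|Z|^2 .
\]
By \eqref{holder}, $\|\rho\|_{\cM}\le C_K\kappa$. Take $\kappa$ so small that this bound is at most $1$ and, if $p>1$, at most $1/(2q\gamma)$. In particular $|I|\phi(K)\le1$. By (H1) and Young's inequality,
\begin{equation}\label{growth}
|\Phi^i(f)|\le\alpha+\tilde\alpha+\bar\alpha+v^2+\rho+C\sum_{j<i}|Z^j|^2+C|Z^i|^2 .
\end{equation}
Thus $\Phi$ is bounded on $D$.

Now suppose that $f=s\Phi(f)$ with $s\in[0,1]$. We show by induction on $i$ that $\|(Y^i,Z^i)\|\le C$. Assume this for all $j<i$, and fix a sign $\sigma=\pm1$. Since the functions $G^i_k$ are nonnegative, (H1) gives $\sigma f^i\le G^i_k(\cdot,Y,Z)$ for some $k$.
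\begin{itemize}
\item If $k=1$, then $\sigma f^i\le a+\frac\gamma2|Z^i|^2$, where $a=\alpha+\rho$ if $p>1$ and $a=\alpha+\phi(K)$ if $p=1$. We have $\|a\|_{\cE(\gamma)}\le C$, by \eqref{JN} or by $|I|\phi(K)\le1$. Proposition \ref{pro:A}(i) gives $\sigma Y^i\le m+C$.
\item If $k=2$, then $\sigma f^i\le\tilde\alpha+\phi(K)+b|Z^i|$ for some $b\in\BMO$. Proposition \ref{pro:A}(ii) gives $\sigma Y^i\le m+\|\tilde\alpha\|_{\cL}+1$, whatever the norm of $b$.
\item If $k=3$, the definition of $Y^i$ gives $\sigma Y^i\le m+\|\bar\alpha\|_{\cM}+1+\bar c\sum_{j<i}\|Z^j\|_{\BMO}^2$.
\end{itemize}
Using both signs, we obtain $\|Y^i\|_{\cS}\le C$. Then \eqref{growth} and Proposition \ref{pro:A}(iii) give $\|Z^i\|_{\BMO}\le C$, which completes the induction. Therefore $\|(Y,Z)\|\le K_0$ for a constant $K_0\ge3m$ that does not depend on $K$. For $K>K_0$, this is condition (a).

\medskip
\emph{Step 2. Stability.} Let $f,\bar f\in D$, and let $\Delta$ denote the difference of the corresponding quantities. The pair $(\Delta Y,\Delta Z)$ is generated by $(0,\Delta f)$, so \eqref{linear} applies to it and to each of its rows. Put $b=v+|Z^f|+|Z^{\bar f}|$, so that $\|b\|_{\BMO}\le C_K$. By (H2),
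\[
|\Delta\Phi^i|\le\bar\rho+\phi(K)\,b\sum_{j\le i}|\Delta Z^j|,\qquad
\bar\rho:=\phi(K)\big(b^{1+\delta}|\Delta Y|+n(3b^\delta+\theta b)|\Delta Z|\big).
\]
By \eqref{holder}, both $\|b^{1+\delta}\|_{\cM}$ and $\|3b^\delta+\theta b\|_{\BMO}$ are at most $C_K\kappa$. Hence $\|\bar\rho\|_{\cM}\le C_K\kappa\|\Delta f\|_{\cM}$, and $\Phi$ is Lipschitz on $D$.

Let $s\in[0,1]$ and $h=F_s(f)-F_s(\bar f)=\Delta f-s\Delta\Phi$. Then
\[
|\Delta f^i|\le\Big(|h|+\bar\rho+\phi(K)\,b\sum_{j<i}|\Delta Z^j|\Big)+\phi(K)\,b\,|\Delta Z^i| .
\]
Proposition \ref{pro:A}(iv), together with \eqref{holder} and \eqref{linear}, yields
\[
\|\Delta f^i\|_{\cM}\le C_K\Big(\|h\|_{\cM}+\kappa\|\Delta f\|_{\cM}+\sum_{j<i}\|\Delta f^j\|_{\cM}\Big).
\]
Induction on $i$ removes the last sum, and so $\|\Delta f\|_{\cM}\le C_K(\|h\|_{\cM}+\kappa\|\Delta f\|_{\cM})$. Once $C_K\kappa\le\frac12$, this is condition (b) with $\Lambda=2C_K$.

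\medskip
Choose $\eps_0$ and $\theta_0$ so that $\kappa$ is as small as both steps require. Lemma \ref{lem:cont} gives a unique fixed point of $\Phi$ in $D$, and by Step 1 the corresponding solution lies in $\cB_{K_0}(I)$.
\end{proof}

\section{Global bounded solution: proof of Theorem \ref{thm:global}}\label{sec:global}

As in \cite{CN15,HT,FHT}, we paste local solutions by means of a uniform bound. In this section, constants depend only on the quantities listed in Theorem \ref{thm:global}. Put $\theta_1=\min\{1,1/(4q\gamma)\}$ if $p>1$, and $\theta_1=1$ if $p=1$.

\begin{pro}\label{pro:unif}
Under the assumptions of Theorem \ref{thm:global}, there is a constant $L\ge\|\xi\|_\infty$ such that every solution on an interval $[t_*,T]$ satisfies $\|(Y,Z)\|\le L$, provided, in the case of {\rm(G2)}, that $\theta\|Z\|_{\BMO}^2\le\theta_1$.
\end{pro}

\begin{proof}
\emph{Case {\rm(G1)}.} Proposition \ref{pro:A}(i) with $r=2\gamma$ gives $w_k^\top Y\le C$ for all $k$, and hence $|Y|\le C$. Adding a constant to make $w_k^\top Y$ positive, we get $\|w_k^\top Z\|_{\BMO}\le C$ from Proposition \ref{pro:A}(iii). Since the $w_k$ span $\R^n$, this bounds $Z$.

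\medskip
\emph{Case {\rm(G2)}.} Let $I=[t_0,t_1]\subset[t_*,T]$ have length $\eps\le1$, with $4\beta\eps\le1$. Put $m=\|Y_{t_1}\|_\infty$ and, with norms taken on $I$,
\[
N_i=\|Y^i\|_{\cS}+\|Z^i\|_{\BMO}^2,\qquad N=1+\sum_iN_i .
\]
We claim that, with $C$ independent of $m$ and $I$,
\begin{equation}\label{Ni}
N_i\le C\Big(1+m^2+\eps^{(1-\delta)/2}N+\sum_{j<i}N_j\Big).
\end{equation}

Suppose that $g^i$ satisfies (G2)(i). If $p>1$, then $n\lambda|Z|+\theta|Z|^2\le\rho+CN$ with $\rho=(\theta+(4q\gamma N)^{-1})|Z|^2$, and $2q\gamma\|\rho\|_{\cM}\le1$. If $p=1$, these terms are absent. So \eqref{JN} and Proposition \ref{pro:A}(i) give $Y^i\le m+C+C\eps N$. The lower bound on $g^i$ and \eqref{holder} give
\[
\frac{\bar\gamma}2\E_\tau\int_\tau^{t_1}|Z^i_t|^2\dd t\le Y^i_\tau+m+C\Big(1+\eps^{(1-\delta)/2}N+\sum_{j<i}N_j\Big).
\]
This bounds both $-Y^i$ and $\|Z^i\|^2_{\BMO}$, and \eqref{Ni} follows.

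Under (G2)(ii), Proposition \ref{pro:A}(ii) for $\pm Y^i$ on the intervals $[t,T]$, followed by Gronwall's lemma, gives $|Y^i|\le e^{\beta T}(\|\xi\|_\infty+\|\tilde\alpha\|_{\cL})$ on all of $[t_*,T]$. Proposition \ref{pro:A}(iii) then gives $N_i\le C(1+\sum_{j<i}N_j)$.

Under (G2)(iii), the right side of \eqref{energy} for the $i$th row is at most
\[
m^2+\tfrac12\|Y^i\|_{\cS}^2+C\|Y^i\|_{\cS}\big(1+\sqrt{\eps N}\big).
\]
Hence first $\|Y^i\|_{\cS}^2$, and then $\|Z^i\|_{\BMO}^2$, is at most $C(1+m^2+\eps N)$. This proves \eqref{Ni}.

By induction on $i$, \eqref{Ni} gives $N\le C(1+m^2+\eps^{(1-\delta)/2}N)$. Thus $N\le C(1+m^2)$ for $\eps\le\eps_1$, where $\eps_1>0$ does not depend on $m$. It remains to apply this bound backwards from $T$ on at most $\lceil T/\eps_1\rceil$ consecutive intervals.

\medskip
\emph{Case {\rm(G3)}.} Let $u(t)$ be the $\cS$-norm of $Y$ on $[t,T]$. Fix $t\ge t_*$, work on $[t,T]$, and put $M=(1+\int_t^Tu(s)^2\dd s)^{1/2}$. The process $A=\tilde\alpha+\beta|Y|$ satisfies $\|1+A\|_{\cL}\le CM$. We show that $|Y|\le CM$.

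For $J_1$ we use linear combinations in the spirit of (G1). Let $S=\sum_{j\in J_1}Y^j$ and $Q=\sum_{j\in J_1}|Z^j|^2$. By Young's inequality, the driver of $S$ is at least
\begin{equation}\label{S}
\tfrac{\bar\gamma}4Q-C(1+A),
\end{equation}
so $S\ge-CM$. Fix $\nu>0$ with $2n\nu\le1$ and $8n\gamma\nu\le\bar\gamma$. For $i\in J_1$, put $U=Y^i-\nu S$ and $V=Z^i-\nu\sum_{j\in J_1}Z^j$. Then
\[
\tfrac\gamma2|Z^i|^2\le\gamma|V|^2+\tfrac{\nu\bar\gamma}8Q,\qquad
\lambda\sum_{j\in J_1}|Z^j|^{1+\delta}\le C+\tfrac{\nu\bar\gamma}8Q .
\]
By \eqref{S}, the driver of $U$ is therefore at most $C(1+A)+\gamma|V|^2$ on $\{Y^i>0\}$. For a large constant $C'$, this set contains $\{U>C'M\}$, and $U_T\le C'M$. Proposition \ref{pro:A}(i) gives $Y^i\le\nu S+CM$. Summing over $J_1$ gives $S\le CM$, and hence $Y^i\le CM$ for all $i\in J_1$. Together with $S\ge-CM$, this yields $|Y^i|\le CM$.

For $i\in J_2$, Proposition \ref{pro:A}(ii) applied to $\pm Y^i$ gives $|Y^i|\le CM$.

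Let $\hat Y,\hat Z,\hat g$ consist of the rows in $J_3$. Along the solution, $2\hat Y^\top\hat g\le2nA|\hat Y|+C|\hat Y|^2+\frac12|\hat Z|^2$. By \eqref{energy}, $\|(\hat Y,\hat Z)\|^2\le CM^2+CM\|\hat Y\|_{\cS}$, and so $\|(\hat Y,\hat Z)\|\le CM$.

Thus $u(t)^2\le C(1+\int_t^Tu(s)^2\dd s)$, and Gronwall's lemma bounds $Y$ and $M$. This also bounds $\hat Z$ in $\BMO$. The rows of $Z$ in $J_1$ are then bounded by \eqref{S}, and those in $J_2$, in increasing order, by Proposition \ref{pro:A}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Apply Theorem \ref{thm:local} with $m=L$ and $K=K_0+L+1$, and decrease $\theta_0$ so that $\theta_0(L+K)^2\le\theta_1$. A solution in $\cB_L([t,T])$ extends to $[(t-\eps_0)^+,T]$ with norm at most $L+K$. By Proposition \ref{pro:unif}, the norm of the extension is in fact at most $L$. Starting from $t=T$, we reach $0$ in finitely many steps. Two solutions in $\cB_L([0,T])$ agree successively on the same intervals, by the uniqueness part of Theorem \ref{thm:local}. Finally, under (G1), under (G3), or when $\theta=0$, Proposition \ref{pro:unif} places every solution in $\cB_L([0,T])$.
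\end{proof}

\appendix
\section{Auxiliary inequalities in dimension one}

The inequalities below concern a given pair of processes and involve no existence statement. They are standard in substance; compare \cite{Ko,BH,BE}. The second bound in (ii) is a form of the invariance of BMO under Girsanov transformations \cite{Ka}. We derive it from It\^o's formula, in the spirit of Chikvinidze and Mania \cite{CM}.

\begin{pro}\label{pro:A}
Let $(Y,Z)$ be generated on $I$ by a real-valued pair $(\eta,f)$, and let $m$ be a constant with $\eta\le m$. Let $a\in\cM$ and $b\in\BMO$ be nonnegative, let $r>0$, and put $c_b=\exp(1+\|b\|_{\BMO}^2)$.
\begin{itemize}
\item[\rm(i)] If $f\le a+\frac r2|Z|^2$ on $\{Y>m\}$, then $Y\le m+\|a\|_{\cE(r)}$.
\item[\rm(ii)] If $f\le a+b|Z|$ on $\{Y>m\}$, then $Y\le m+\|a\|_{\cL}$ and $Y\le m+c_b\|a\|_{\cM}$.
\item[\rm(iii)] If $\sgn(Y)f\le a+r|Z|^2$, then $\|Z\|_{\BMO}^2\le e^{(2r+2)\|Y\|_{\cS}}(1+\|a\|_{\cM})$.
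\item[\rm(iv)] If $\eta=0$ and $|f|\le a+b|Z|$, then $\|f\|_{\cM}\le2(1+c_b\|b\|_{\BMO}^2)\|a\|_{\cM}$.
\end{itemize}
\end{pro}

\begin{proof}
For (i) and (ii), fix $t\in I$ and let $\tau=\inf\{s\ge t:Y_s\le m\}\le t_1$.

(i) We may assume that $a\in\cE(r)$. By It\^o's formula, $\exp(rY_s+r\int_t^sa_u\dd u)$ is a local submartingale on $[t,\tau]$, and it is dominated by an integrable random variable. Hence $e^{rY_t}\le e^{rm}\,\E_t\exp(r\int_t^{t_1}a_s\dd s)$.

(ii) Let $\mu=bZ/|Z|$, with $\mu=0$ where $Z=0$. Since $\mu\in\BMO$, there is an equivalent probability $\Q$ under which $B-\int\mu^\top{\rm d}s$ is a Brownian motion. On $[t,\tau)$ the bounded process $Y$ has $\Q$-drift $b|Z|-f\ge-a$. Therefore
\[
Y_t\le m+\E^{\Q}_t\int_t^{t_1}a_s\dd s,
\]
which gives the first bound. For the second, it suffices by homogeneity to bound the last expectation by $c_b$ when $\|a\|_{\cM}=1$. Let $(P,N)$ be generated by $(0,a+b^2)$, so that $1/c_b\le e^{-P}\le1$. The $\Q$-drift of $e^{-P}$ is
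\[
e^{-P}\big(a+b^2-N\mu^\top+\tfrac12|N|^2\big)\ge a/c_b .
\]
Localizing and taking $\E^\Q_t$, we obtain $\E^{\Q}_t\int_t^{t_1}a_s\dd s\le c_b$.

(iii) Let $k=2r+2$. The process $\cosh(kY)$ takes values in $[1,e^{k\|Y\|_{\cS}}]$, and its drift is
\[
-k\sinh(kY)f+\tfrac{k^2}2\cosh(kY)|Z|^2\ge k\cosh(kY)\big(|Z|^2-a\big)\ge k|Z|^2-ke^{k\|Y\|_{\cS}}a .
\]
Integrate from an arbitrary stopping time to $t_1$ and take conditional expectations.

(iv) By (ii) for $\pm Y$, we have $\|Y\|_{\cS}\le c_b\|a\|_{\cM}$. By \eqref{holder} and \eqref{linear},
\[
\|f\|_{\cM}\le\|a\|_{\cM}+\|b\|_{\BMO}\sqrt{2\|Y\|_{\cS}\|f\|_{\cM}}
\le\|a\|_{\cM}+\|b\|_{\BMO}^2\|Y\|_{\cS}+\tfrac12\|f\|_{\cM}.
\]
Since $\|f\|_{\cM}$ is finite, the assertion follows.
\end{proof}

\end{document}
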